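# A short proof of the Cohn–Verbitsky–Rydhe factorization theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rydhe proved that $F^s_{p,q}(X)=H^p\cdot F^s_{\infty,q}(X)$, with an outer Hardy factor, for every complex Banach space $X$ and all $s<0$, $0<p<\infty$, $1\le q<\infty$. We give a short proof from textbook facts. It includes the tent space factorization, which Rydhe quotes, and the independence of the spaces from the order of differentiation, which takes up most of his paper. The proof works for all $0<q<\infty$. We also show that the factorization with a vector-valued Hardy factor fails as soon as $\dim X\ge2$.

## 1. Introduction

### The theorem

Let $X$ be a complex Banach space, with norm written $|\cdot|$. Let $m$ be normalized arc length on $\mathbb T$, and let $B(z,\ell)$ be the open Euclidean disc with centre $z$ and radius $\ell$. On $\mathbb D$, put $\delta(z)=1-|z|$ and $d\tau=\delta^{-2}\,dx\,dy$. For $\kappa>1$ and $z\in\overline{\mathbb D}$, define the cone
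$$
\Gamma_\kappa(z)=\{w\in\mathbb D:\ |w-z|<\kappa\,\delta(w)\}.
$$
Its vertex may lie inside the disc.

For a Borel function $U\ge0$ on $\mathbb D$, the tent space functionals of [3] are
$$
A_\kappa U(\zeta)=\int_{\Gamma_\kappa(\zeta)}U\,d\tau\quad(\zeta\in\mathbb T),\qquad [U]_t=\|A_\kappa U\|_{L^t(m)}\quad(0<t<\infty),
$$
$$
[U]_\infty=\sup_{\xi\in\mathbb T,\ \ell>0}\ \frac1\ell\int_{B(\xi,\ell)}U\delta\,d\tau .
$$
Thus $[U]_\infty$ is the Carleson constant of the measure $U\delta\,d\tau$. It does not involve $\kappa$.

For analytic $f(z)=\sum x_nz^n$ with values in $X$, let $D^\alpha f(z)=\sum(n+1)^\alpha x_nz^n$. Given $s\in\mathbb R$, $0<p\le\infty$ and $0<q<\infty$, choose $\alpha>s$. The space $F^s_{p,q}(X)$ consists of the analytic $f:\mathbb D\to X$ for which
$$
\|f\|_{F^s_{p,q}}=\Big[\big(\delta^{\alpha-s}|D^\alpha f|\big)^q\Big]_{p/q}^{1/q}<\infty. \tag{1}
$$

**Theorem 1.** *Let $X$ be a complex Banach space and $0<q<\infty$.*

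**(a)** *For $s\in\mathbb R$ and $0<p\le\infty$, all choices of $\alpha>s$ and $\kappa>1$ in (1) give equivalent quasi-norms.*

**(b)** *For $s<0$ and $0<p<\infty$,*
$$
F^s_{p,q}(X)=H^p\cdot F^s_{\infty,q}(X).
$$
*More precisely, $\|gh\|_{F^s_{p,q}}\lesssim\|g\|_{H^p}\|h\|_{F^s_{\infty,q}}$ for all $g\in H^p$ and $h\in F^s_{\infty,q}(X)$. Conversely, every $f\in F^s_{p,q}(X)$ is such a product, with $g$ outer and $\|g\|_{H^p}\|h\|_{F^s_{\infty,q}}\lesssim\|f\|_{F^s_{p,q}}$.*

Implied constants depend only on the numerical parameters, and not on $X$.

### Previous work

For $q\ge1$, part (b) is Rydhe's main theorem [11, Theorem 1.5], and part (a) justifies his definition of the spaces. The scalar case of (b) is due to Cohn and Verbitsky [2], following Cohn [1]. It rests on their factorization of tent spaces, which Huang [8] later extended.

Rydhe quotes the tent space factorization. He proves (a) by comparing five quasi-norms, using Peetre maximal functions, a Calderón reproducing formula and the Fefferman–Stein vector-valued maximal inequality. His last step is Hardy's inequality, which needs $q\ge1$. He calls the missing range $q<1$ "perhaps the main shortcoming" of the paper.

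In the scalar case, norm equivalences of type (a) are known also for $q<1$; see [9, 10] and the recent account in [4, §2]. The shortest proof I know is Perälä's [10, Theorem 2], for $p<\infty$ and for fractional derivatives adapted to the Bergman kernel. It uses Bergman reproducing formulas, Forelli–Rudin estimates with one and two kernels, and a quoted change-of-aperture inequality. It treats $q\ge1$ and $q<1$ separately, and likewise differentiation and integration.

### What is new

The main contribution is the simpler proof.

1. One pointwise inequality (Lemma 4) and Tonelli's theorem replace the machinery above. The inequality covers differentiation and integration of every order, for every $q>0$. It serves both $p<\infty$ and $p=\infty$.
2. The factorization is proved first and yields the change of aperture that (a) needs. No result on tent spaces or Triebel–Lizorkin spaces is quoted.
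3. The outer factor is given by one formula, a power of a Cauchy integral. Its $H^p$ bound is Bessel's inequality.

As by-products, we obtain the vector-valued theorem for $q<1$ and the sharp form of Rydhe's non-factorization theorem (Proposition 6). His auxiliary scale $F^{s,\tau}_{p,q}$ is not needed and is not treated here.

Several ideas are borrowed. The Jensen–Tonelli step in Lemma 2 is the balayage argument of Cohn and Verbitsky, and Lemma 3 is essentially [2, Lemma 2.1]. Section 3 is thus a streamlined version of their method, for which I claim no priority. Lemma 4 localizes the classical Hardy–Littlewood growth estimate for fractional derivatives [7], using Flett's integral formula [5].

## 2. Preliminaries

When $\kappa$ is fixed, we write $A=A_\kappa$ and $NG(\zeta)=\sup_{\Gamma_\kappa(\zeta)}G$. Let $M$ be the uncentred Hardy–Littlewood maximal operator on $\mathbb T$. We use the following textbook facts [6, Chapters I–II].

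- $M$ is bounded on $L^t$ for $1<t<\infty$.
- $\|N|g|\|_{L^p}\lesssim\|g\|_{H^p}$ for $0<p<\infty$ and every $\kappa>1$.
- $|f|^q$ is subharmonic if $f$ is analytic and $q>0$. This extends to $X$-valued $f$, since $|f|^q$ is then continuous and equals $\sup_{\|x^*\|\le1}|x^*\circ f|^q$.

For $z\in\mathbb D$, let $z^*$ be a nearest point of $\mathbb T$, and put
$$
I_z=\{\zeta\in\mathbb T:z\in\Gamma_\kappa(\zeta)\}=\mathbb T\cap B(z,\kappa\delta(z)).
$$
This is an open arc or all of $\mathbb T$. It has diameter at most $2\kappa\delta(z)$ and contains $\mathbb T\cap B(z^*,(\kappa-1)\delta(z))$. Hence $m(I_z)\asymp\delta(z)$.

Write $\langle\varphi\rangle(z)$ for the mean of $\varphi\ge0$ over $I_z$. Tonelli's theorem gives
$$
\int_{\mathbb T}\varphi\,AU\,dm\asymp\int_{\mathbb D}\langle\varphi\rangle\,U\delta\,d\tau. \tag{2}
$$

For fixed $\varepsilon>0$ and all $\xi\in\mathbb T$, $\ell>0$, polar coordinates give
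$$
\int_{\Gamma_\kappa(\xi)\cap\{\delta<\ell\}}\delta^\varepsilon\,d\tau\lesssim\ell^\varepsilon,
\qquad
\int_{B(\xi,\ell)}\delta^{1+\varepsilon}\,d\tau\lesssim\ell^{1+\varepsilon}. \tag{3}
$$
Indeed, the circle $\{\delta=y\}$ meets these two sets only when $y<\ell$, and then in length $O(y)$ and $O(\ell)$ respectively.

*Rydhe's cones.* In [11], the cone at $\zeta$ is the convex hull of $\{\zeta\}\cup\frac12\mathbb T$. Inside $\mathbb D$, this is $\bigcup_{0\le r<1}\overline B(r\zeta,\frac{1-r}2)$, so it lies in $\Gamma_4(\zeta)$. It contains $\Gamma_{1.1}(\zeta)$, because $|w-r\zeta|^2\le|w-\zeta|^2-(1-r)^2$ when $r=|w|$. By (a), his spaces therefore coincide with ours.

## 3. The factorization

Fix $0<p,q<\infty$ and $\kappa>1$.

**Lemma 2 (division).** *Suppose that $U>0$ a.e. and $[U]_{p/q}<\infty$. Then*
$$
g(z)=\left(\int_{\mathbb T}\frac{AU(\zeta)^{p/(2q)}}{1-\bar\zeta z}\,dm(\zeta)\right)^{2/p}
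$$
*is an outer function with $\|g\|_{H^p}^q\le[U]_{p/q}$ and $[\,|g|^{-q}U\,]_\infty\lesssim1$.*

*Proof.* Put $u=(AU)^{p/(2q)}$, a positive function in $L^2$. Let $K(z)$ be the integral in parentheses. Since
$$
\operatorname{Re}\frac1{1-\bar\zeta z}\ge\frac{\delta(z)}{|\zeta-z|^2},
$$
we have $\operatorname{Re}K\gtrsim\langle u\rangle>0$. So the principal power $g=K^{2/p}$ is well defined. The Taylor coefficients of $K$ are $\hat u(n)$, $n\ge0$, and Bessel's inequality gives
$$
\|g\|_{H^p}^p=\|K\|_{H^2}^2\le\|u\|_{L^2}^2=[U]_{p/q}^{p/q}.
$$
The function $\log g$ has bounded imaginary part, so it belongs to $H^2$. Hence $\log|g|$ is the Poisson integral of its boundary values, that is, $g$ is outer.

By Jensen's inequality for the convex function $x\mapsto x^{-2q/p}$,
$$
|g|^{-q}\lesssim\langle u\rangle^{-2q/p}\le\langle 1/AU\rangle .
$$
For $B=B(\xi,\ell)$ with $\xi\in\mathbb T$, formula (2) now gives
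$$
\int_B|g|^{-q}U\delta\,d\tau\lesssim\int_{\mathbb T}\frac{A(\mathbf 1_BU)}{AU}\,dm\lesssim\ell,
$$
because the last integrand is at most $1$ and vanishes outside $B(\xi,(\kappa+1)\ell)$. ∎

**Lemma 3 (multiplication).** *If $G\ge0$ is Borel, $[U]_\infty\le1$ and $0<t<\infty$, then $[GU]_t\lesssim\|NG\|_{L^t}$.*

*Proof.* Put $d\mu=U\delta\,d\tau$. The set $\{NG>\lambda\}=\bigcup_{G(z)>\lambda}I_z$ is open. Choose a point $\xi_J$ in each of its components $J$. If $G(z)>\lambda$, then $I_z$ lies in some $J$, and
$$
|z-\xi_J|\le\kappa\delta(z)+\operatorname{diam}J\lesssim m(J).
$$
Hence $\mu\{G>\lambda\}\lesssim\sum_Jm(J)=m\{NG>\lambda\}$. Integration in $\lambda$ gives Carleson's inequality
$$
\int G\,d\mu\lesssim\int NG\,dm. \tag{4}
$$
By (2), this is the case $t=1$.

Let $t>1$, with conjugate exponent $t'$, and let $\varphi\ge0$. Since $N\langle\varphi\rangle\le M\varphi$, formulas (2) and (4) give
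$$
\int\varphi\,A(GU)\,dm\asymp\int\langle\varphi\rangle G\,d\mu\lesssim\int M\varphi\cdot NG\,dm\lesssim\|\varphi\|_{L^{t'}}\|NG\|_{L^t}.
$$
Take the supremum over $\|\varphi\|_{L^{t'}}\le1$.

Let $t<1$. Then $A(GU)\le(NG)^{1-t}A(G^tU)$. By Hölder's inequality and the case $t=1$,
$$
\int A(GU)^t\,dm\le\Big(\int(NG)^t\,dm\Big)^{1-t}\Big(\int A(G^tU)\,dm\Big)^t\lesssim\int(NG)^t\,dm.\qquad∎
$$

Taking $G=|g|^q$ and $t=p/q$, we obtain
$$
[\,|g|^qU\,]_{p/q}\lesssim\|g\|_{H^p}^q\,[U]_\infty\qquad(g\in H^p). \tag{5}
$$

**Proof of Theorem 1(b) for $\alpha=0$.** The product estimate is (5) with $U=(\delta^{-s}|h|)^q$.

Conversely, let $f\in F^s_{p,q}(X)$. If $f=0$, take $g=1$ and $h=0$. Otherwise $U=(\delta^{-s}|f|)^q$ is positive a.e., and Lemma 2 gives an outer $g$ with $\|g\|_{H^p}\le\|f\|_{F^s_{p,q}}$. The function $h=f/g$ is analytic, and
$$
\|h\|_{F^s_{\infty,q}}^q=[\,|g|^{-q}U\,]_\infty\lesssim1.\qquad∎
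$$

**Change of aperture.** Let $\kappa,\kappa'>1$ and $U>0$ a.e. Then
$$
\|A_{\kappa'}U\|_{L^{p/q}}\lesssim\|A_\kappa U\|_{L^{p/q}}. \tag{6}
$$
Indeed, if the right side is finite, take $g$ from Lemma 2 with aperture $\kappa$. Then apply (5), with aperture $\kappa'$, to the product $U=|g|^q\cdot(|g|^{-q}U)$.

## 4. The order of differentiation

For $\varepsilon>0$ and $z\in\mathbb D$, define
$$
R_\varepsilon U(z)=\int_{\Gamma_3(z)}\Big(\frac{\delta(z)}{\delta(w)}\Big)^{\varepsilon}U(w)\,d\tau(w).
$$

**Lemma 4.** *Let $a,b,q>0$ and $\varepsilon=bq/2$. If $f:\mathbb D\to X$ is analytic and $U=(\delta^a|f|)^q$, then*
$$
\big(\delta^b|D^{b-a}f|\big)^q\lesssim R_\varepsilon U\quad\text{on }\mathbb D.
$$

*Proof.* Choose an integer $k\ge0$ with $\theta=k+a-b>0$. Since $(n+1)^{-\theta}=c_\theta\int_0^\infty y^{\theta-1}e^{-(n+1)y}\,dy$, termwise integration gives
$$
D^{b-a}f(z)=c_\theta\int_0^\infty y^{\theta-1}e^{-y}\,(D^kf)(e^{-y}z)\,dy. \tag{7}
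$$

Fix $z$, and put $d=\delta(z)$ and $Q=R_\varepsilon U(z)^{1/q}$. Let $v$ lie on the segment $[0,z]$, and let $B_v=B(v,\delta(v)/2)$. For $w\in B_v$ we have $\frac12\delta(v)<\delta(w)<\frac32\delta(v)$ and
$$
|w-z|\le|w-v|+|v-z|<\tfrac32\delta(v)<3\delta(w).
$$
Thus $B_v\subset\Gamma_3(z)$.

The operator $D^k=(1+z\frac d{dz})^k$ is a differential operator of order $k$ with bounded coefficients. Cauchy's estimates and the subharmonicity of $|f|^q$ therefore give
$$
\big(\delta(v)^{a+k}|D^kf(v)|\big)^q
\lesssim\delta(v)^{aq}\max_{|w-v|=\delta(v)/4}|f(w)|^q
\lesssim\int_{B_v}U\,d\tau
\lesssim\Big(\frac{\delta(v)}d\Big)^{\varepsilon}Q^q.
$$
Since $a+k=\theta+b$, this says that
$$
|D^kf(v)|\lesssim Q\,d^{-b/2}\,\delta(v)^{-\theta-b/2}.
$$

Insert this into (7). From $e^y\ge1+y$ we get $\delta(e^{-y}z)\ge(y+d)/(1+y)$. Also, $e^{-y}(1+y)^{\theta+b/2}$ is bounded. Hence
$$
|D^{b-a}f(z)|\lesssim Q\,d^{-b/2}\int_0^\infty\frac{y^{\theta-1}\,dy}{(y+d)^{\theta+b/2}}=C\,Q\,d^{-b}.\qquad∎
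$$

**Lemma 5.** *For $\varepsilon>0$ and Borel $U\ge0$,*
$$
A_\kappa(R_\varepsilon U)\lesssim A_{4\kappa+3}U\quad\text{on }\mathbb T,\qquad [R_\varepsilon U]_\infty\lesssim[U]_\infty.
$$

*Proof.* The condition $w\in\Gamma_3(z)$ means that $z$ belongs to $E_w=\mathbb D\cap B(w,3\delta(w))$. Note that $E_w\subset B(w^*,4\delta(w))$. In particular, $\delta<4\delta(w)$ on $E_w$. By Tonelli's theorem,
$$
A_\kappa(R_\varepsilon U)(\zeta)=\int_{\mathbb D}\Big(\delta(w)^{-\varepsilon}\int_{\Gamma_\kappa(\zeta)\cap E_w}\delta^\varepsilon\,d\tau\Big)U(w)\,d\tau(w).
$$
The expression in parentheses is bounded, by (3). It vanishes unless there is a point $z\in\Gamma_\kappa(\zeta)\cap E_w$, and then
$$
|w-\zeta|<3\delta(w)+\kappa\delta(z)<(4\kappa+3)\delta(w).
$$
This proves the first estimate.

For the second, let $B=B(\xi,\ell)$ with $\xi\in\mathbb T$, and put $d\mu=U\delta\,d\tau$. Again by Tonelli's theorem,
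$$
\int_B(R_\varepsilon U)\,\delta\,d\tau=\int_{\mathbb D}\Big(\delta(w)^{-1-\varepsilon}\int_{B\cap E_w}\delta^{1+\varepsilon}\,d\tau\Big)d\mu(w).
$$
Put $L=\max\{\ell,\delta(w)\}$. By (3), applied to both $B$ and $B(w^*,4\delta(w))$, the expression in parentheses is $\lesssim(\ell/L)^{1+\varepsilon}$. It vanishes unless $|w-\xi|<\ell+3\delta(w)\le4L$. So the integral is at most a constant times
$$
\int_{\mathbb D}\min\Big\{1,\frac\ell{|w-\xi|}\Big\}^{1+\varepsilon}d\mu(w)
=\int_0^1\mu\Big(B\big(\xi,\ell\lambda^{-1/(1+\varepsilon)}\big)\Big)\,d\lambda
\le\Big(1+\frac1\varepsilon\Big)\ell\,[U]_\infty.\qquad∎
$$

**Proof of Theorem 1.** For (a), we may assume $f\ne0$. For $\alpha>s$, the function $U_\alpha=(\delta^{\alpha-s}|D^\alpha f|)^q$ is then positive a.e., so (6) gives the independence of $\kappa$.

Let $\alpha,\beta>s$. Apply Lemma 4 to $D^\alpha f$, with $a=\alpha-s$ and $b=\beta-s$. This gives $U_\beta\lesssim R_\varepsilon U_\alpha$. Lemma 5, together with (6) when $p<\infty$, yields
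$$
[U_\beta]_{p/q}\lesssim[U_\alpha]_{p/q}.
$$
Exchanging $\alpha$ and $\beta$ proves (a).

Part (b) was proved in Section 3 for $\alpha=0$, which is admissible because $s<0$. By (a), it holds for every $\alpha>s$. ∎

## 5. Two complements

Let $s<0$ and $0<p,q<\infty$, and take $\alpha=0$ in (1).

First, Rydhe's Corollary 1.7 holds for all $q>0$. If $0<p_1,p_2<\infty$ and $1/p=1/p_1+1/p_2$, then
$$
F^s_{p,q}(X)=H^{p_1}\cdot F^s_{p_2,q}(X).
$$
For one inclusion, write $gh=g^{p/p_1}\cdot(g^{p/p_2}h)$ with $g$ outer. For the other, factor the element of $F^s_{p_2,q}(X)$ and apply Hölder's inequality to the two Hardy factors.

Second, one may ask for the Hardy factor to be the vector-valued one. Using a result of Davidson and Paulsen, Rydhe shows that this fails for infinite-dimensional Hilbert spaces when $(p,q)=(1,2)$ [11, Theorem 1.8]. A classical lacunary series gives the complete answer.

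**Proposition 6.** *We have $H^p(X)\cdot F^s_{\infty,q}(\mathbb C)\subset F^s_{p,q}(X)$, with the corresponding norm estimate. Equality holds if and only if $\dim X\le1$.*

*Proof.* The bound $\|N|g|\|_{L^p}\lesssim\|g\|_{H^p(X)}$ has the same proof as in the scalar case: majorize the subharmonic function $|g(rz)|^{p/2}$ by its Poisson integral, use the $L^2$ bound for $M$, and let $r\to1$. The inclusion then follows from Lemma 3. For $\dim X\le1$, equality is Theorem 1.

Now let $x_1,x_2\in X$ be linearly independent unit vectors, and put
$$
\phi(z)=\sum_{j\ge0}z^{10^j},\qquad f=x_1+\phi\,x_2.
$$
For each $\eta>0$,
$$
|\phi|\le\sum_je^{-10^j\delta}\lesssim\sum_j(10^j\delta)^{-\eta}\lesssim\delta^{-\eta}.
$$
Taking $\eta=-s/2$ and using (3), we see that $f\in F^s_{p,q}(X)$.

Suppose $f=gh$ with $g\in H^p(X)$ and $h$ scalar. Applying bounded functionals biorthogonal to $x_1,x_2$ gives $1=g_1h$ and $\phi=g_2h$, with $g_1,g_2\in H^p$. A nonzero $H^p$ function has finite, nonzero nontangential limits a.e. [6, Chapter II]. Hence $\phi=g_2/g_1$ has a finite nontangential limit $c$ at some $\zeta\in\mathbb T$. Cauchy's estimate for $\phi-c$ on $B(r\zeta,\frac{1-r}2)$ then gives $(1-r)\phi'(r\zeta)\to0$ as $r\to1$.

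However, for $n=10^j$ and $r=e^{-1/n}$, the term $nz^n$ dominates the series of $z\phi'(z)$ on $|z|=r$. This gives
$$
|\phi'(r\zeta)|\ge n\Big(e^{-1}-\frac19-\sum_{i\ge1}10^ie^{-10^i}\Big)>\frac n4.
$$
Since $n(1-r)\to1$, this is a contradiction. ∎
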